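\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\E{\mathcal{E}}
\def\ii{\int_0^\infty}
\def\ve{\varepsilon}
\def\one{\mathbf{1}}
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Large data convergence to chemotactic traveling waves]{Convergence to traveling waves of a singular chemotaxis system in the half space for arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a PDE-ODE chemotaxis system with logarithmic sensitivity on the half line, where cells enter through the boundary at an asymptotically constant rate. We prove that solutions of arbitrary size converge uniformly to the traveling wavefront selected by the flux, with the shift selected by the mass. All the smallness conditions in the theorem of Li and Wang are removed, and their exponential weight is replaced by algebraic decay. An example shows that finite mass alone does not imply convergence. The proof rests on an exact nonlinear Lyapunov functional for the anti-derivatives, which also gives stability under large perturbations on the whole line.
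\end{abstract}

\subjclass[2020]{35B35, 35B40, 35C07, 35Q92, 92C17}
\keywords{Singular chemotaxis, traveling waves, half space, large data, Lyapunov functional}
\maketitle

\section{Introduction}

We consider the chemotaxis system
\begin{equation}\label{model}
\begin{cases}
u_t=[Du_x-\xi u(\ln c)_x]_x,\\
c_t=-\mu uc,
\end{cases}
\end{equation}
where $D,\xi,\mu>0$. Cells of density $u$ consume an immobile chemical of concentration $c$ and climb its logarithmic gradient. The system belongs to the family introduced by Keller and Segel \cite{KS} for bacterial bands, and it was used in \cite{LSN} to model the onset of tumor angiogenesis. Put $\chi=\mu\xi$. For any $u_-,c_+>0$ there is a traveling wave $(U,\C)(x-st)$, given by (see \cite{Wang})
\begin{equation}\label{wave}
U(z)=\frac{u_-}{1+e^{sz/D}},\qquad \C(z)=c_+\big(1+e^{-sz/D}\big)^{-D/\xi},\qquad s=\sqrt{\chi u_-}.
\end{equation}

Li and Wang \cite{LW} posed \eqref{model} on $\R_+=[0,\infty)$ with the conditions
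\begin{equation}\label{ibc}
(u,c)(x,0)=(u_0,c_0)(x),\qquad (Du_x-\xi u(\ln c)_x)(0,t)=\eta(t),
\end{equation}
where $(u_0,c_0)(\infty)=(0,c_+)$ and $\eta(\infty)=\eta_-<0$. They found that $\eta_-$ selects one of the waves \eqref{wave}, and they proved convergence to a translate of it under three restrictions. The initial datum must be close to a translate of the wave in an exponentially weighted Sobolev norm. That translate must lie far from the boundary. Finally, $\eta-\eta_-$ must be small in several norms, one of which is its first moment in time. Thus the theorem applies once a front has formed. It does not cover, for example, cells entering an empty domain with a uniform chemical level. Our aim is to prove convergence without any of these restrictions.

The usual first step is the substitution $v=-c_x/(\mu c)$ of \cite{LS,OS}, which gives
\begin{equation}\label{ph}
u_t-\chi(uv)_x=Du_{xx},\qquad v_t-u_x=0.
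\end{equation}
The wave becomes a strong viscous shock whose right end state is a vacuum. Two obstacles then stand in the way of large data. The quadratic energy of the anti-derivatives produces a cubic term that can be absorbed only for small solutions. Moreover, the natural weight $1/U$ grows exponentially. We remove the first obstacle by finding a nonquadratic functional that decreases along solutions of any size; see \eqref{exact}. We remove the second by truncating the weight and correcting the wave by the tails of the data.

We now recall the related work. On the whole line, stability under small zero-mass perturbations was proved in \cite{LiT} away from vacuum and by Jin, Li and Wang \cite{JLW} for the waves \eqref{wave}. These papers use the anti-derivative method of \cite{MN,Goodman}. The weight $1/U$ comes from \cite{JLW}, and the quadratic part of our functional is the energy used there and in \cite{LW}. Peng and Wang \cite{PW2} allow large oscillations away from vacuum, but the perturbation and its anti-derivative remain small in $L^2$; see \cite{PW1} for the model with chemical diffusion. Choi, Kang, Kwon and Vasseur \cite{CKKV} proved contraction up to a shift for large perturbations, and global well-posedness followed in \cite{CKV}. Both results concern weak shocks away from vacuum. On the half line, Dirichlet data were treated in \cite{MPW}, and weak composite waves with small perturbations in \cite{LWYY}. Viscous shocks with large data were recently studied for the isentropic Navier--Stokes equations in \cite{ZZ}. We know of no earlier convergence result for large perturbations of the waves \eqref{wave}.

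Section 2 identifies the limiting wave and states the results. Section 3 contains the proofs.

\section{Preliminaries and main results}

{\bf Notations}. $C_0$ is the space of continuous functions vanishing at infinity, and $C_0^1=\{f:f,f'\in C_0\}$. We write $\|\cdot\|_\infty$ for the supremum norm in $x$ and $x_+=\max\{x,0\}$. The letter $C$ denotes positive constants, which may depend on the data.

\subsection{Wave selection}
The cell flux behind the wave \eqref{wave} is $su_-$. Equating it with $|\eta_-|$ gives, as in \cite{LW},
\begin{equation}\label{select}
s=(\chi|\eta_-|)^{1/3},\qquad u_-=(\eta_-^2/\chi)^{1/3}.
\end{equation}
The mass of the solution at time $t$ is $\ii u_0\,dx-\int_0^t\eta\,d\tau$. The mass of $U(x-st-x_0)$ on $\R_+$ is $u_-(st+x_0)+o(1)$. They agree in the limit exactly when
\begin{equation}\label{shift}
x_0=\frac1{u_-}\Big(\ii u_0\,dx+\ii(\eta_--\eta)\,dt\Big).
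\end{equation}
This is the number $\beta-\alpha$ of \cite{LW}.

\subsection{Set-up of initial data and statement of main results}
On the half line we always assume
\begin{equation}\label{H0}
\begin{gathered}
0\le u_0\in C_0\cap L^1,\qquad 0<c_0\in C^1,\qquad c_0(\infty)=c_+>0,\qquad c_0'\in C_0,\\
\eta\in C(\R_+),\qquad \eta\le0,\qquad \eta(\infty)=\eta_-<0.
\end{gathered}
\end{equation}
A \emph{solution} is a pair with $u\in C([0,\infty);C_0\cap L^1)$, $c=c_0\exp(-\mu\int_0^tu\,d\tau)$ and $c_x/c\in C([0,\infty);C_0)$ that satisfies the first equation of \eqref{model} and \eqref{ibc} in the weak sense.

For convergence we ask that each datum be the sum of a slowly decaying part and a localized part, both of arbitrary size:
\[
u_0=u_1+u_2,\qquad \ln(c_+/c_0)=w_1+w_2,\qquad \eta-\eta_-=\eta_1+\eta_2.
\]
Here $u_1,w_1\in C^1$, $\eta_1$ is continuous, and for some $k>1$
\begin{gather}
|u_1|+(1+x)|u_1'|+|w_1'|\le C(1+x)^{-k},\qquad |\eta_1|\le C(1+t)^{-k},\label{H1}\\
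\ii\Big[(1+x)^k\Big(\int_x^\infty u_2\Big)^2+w_2^2\Big]dx+\ii(1+t)|\eta_2|\,dt<\infty.\label{H2}
\end{gather}

\begin{theorem}\label{main}
Under \eqref{H0}, the problem \eqref{model}, \eqref{ibc} has a unique global solution, and $u\ge0$. Assume also \eqref{H1}--\eqref{H2}. Let $(U,\C)$ be the wave given by \eqref{wave} and \eqref{select}, evaluated at $x-st-x_0$ with $x_0$ as in \eqref{shift}. Then
\begin{equation}\label{conv}
\|u-U\|_\infty+\Big\|\frac c\C-1\Big\|_\infty+\Big\|\frac{c_x}c-\frac{\C'}{\C}\Big\|_\infty+\Big\|\int_x^\infty(u-U)\Big\|_\infty\to0\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

All data with $u_0\ge0$ admitted in \cite[Theorems 2.1 and 2.2]{LW} satisfy these hypotheses with $u_1=w_1=\eta_1=0$. Theorem \ref{main} also covers the following cases.
\begin{itemize}
\item The density $u_0$ may be any function as in \eqref{H0} with a finite moment of some order greater than $1$. In particular it may have compact support or vanish identically.
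\item The data may satisfy $u_0,\ xu_0',\ c_0'=O(x^{-k})$ and $\eta-\eta_-=O(t^{-k})$ for any $k>1$. This is the whole range of exponents, since for $k=1$ the mass, the limit $c_+$ and the shift $x_0$ need not exist. For the flux, the corresponding range in \cite{LW} is $k>2$.
\item If $u_0=O(x^{-\alpha})$ with $\alpha>3/2$, no bound on $u_0'$ is needed. Define $\int_x^\infty u_1$ as a smooth average of $\int_z^\infty u_0$ over $x<z<x+\sqrt{1+x}$, and take $1<k<\min\{\alpha-\frac12,2\alpha-2\}$.
\end{itemize}

One would like to assume only that the quantities in \eqref{shift} are finite. That statement is false, because small distant clusters of cells can deplete the chemical before the front arrives.

\begin{theorem}\label{counter}
Let $\eta\equiv\eta_-$ and $c_0\equiv c_+$. There is a smooth $u_0$ with $0\le u_0\le C(1+x)^{-1}$ and $\ii(1+x)^\alpha u_0\,dx<\infty$ for all $\alpha<1/2$, such that no function $X(t)$ satisfies
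\[
\|(u,c)(\cdot,t)-(U,\C)(\cdot-X(t))\|_\infty\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

The method also removes the smallness condition and the exponential weight from the whole-line result of \cite{JLW}.

\begin{theorem}\label{line}
Let $(U,\C)$ be any wave \eqref{wave} and $x_0\in\R$. Let $u_0\ge0$ and $c_0>0$ on $\R$. Assume that
\[
\Phi_0(x)=\int_x^\infty(u_0(z)-U(z-x_0))\,dz,\qquad \Psi_0(x)=\ln\frac{\C(x-x_0)}{c_0(x)}
\]
belong to $C^1_0(\R)$, and that $\int_\R[(1+x_+)^k\Phi_0^2+\Psi_0^2]\,dx<\infty$ for some $k>1$. Then the Cauchy problem for \eqref{model} has a unique global solution with $\int_x^\infty(u-U)$ and $\ln(\C/c)$ in $C([0,\infty);C_0^1(\R))$, and \eqref{conv} holds on $\R$.
\end{theorem}

We do not determine the exact tail condition between Theorems \ref{main} and \ref{counter}, and we do not treat every integrable $\eta-\eta_-$. We obtain no convergence rate, nor the weighted Sobolev bounds that \cite{LW} gives for small data.

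\section{Proofs of the main results}

\subsection{Reformulation of the problem}
Replace $x,t,u$ by $sx/D$, $s^2t/D$, $u/u_-$, and set
\[
w=\frac\xi D\ln\frac{c_+}c,\qquad v=w_x,\qquad j=\frac\eta{\eta_-}.
\]
The problem becomes
\begin{equation}\label{norm}
u_t=(u_x+uv)_x,\qquad w_t=u,\qquad -(u_x+uv)(0,t)=j(t)\ge0.
\end{equation}
The bounds \eqref{H1}--\eqref{H2} keep their form, with $w_0=w_1+w_2$ and $j-1=j_1+j_2$. They imply $w_1(\infty)=0$. We may assume $1<k<2$. The mass function $m=\int_x^\infty u$ satisfies
\begin{equation}\label{mw}
m_t=m_{xx}+w_xm_x,\qquad w_t=-m_x,\qquad m(0,t)=M(t):=\ii u_0\,dx+\int_0^tj\,d\tau,
\end{equation}
and $M(t)=t+x_0-\int_t^\infty(j-1)$. The wave is $m=w=W(x-t-x_0)$, where
\[
W(z)=\ln(1+e^{-z}),\qquad U=-W'=\frac1{1+e^z},\qquad U'=-U(1-U).
\]
We define the perturbations $\Phi=m-W(x-t-x_0)$ and $\Psi=w-W(x-t-x_0)$. In these variables, \eqref{conv} reads as follows.

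\begin{theorem}\label{reform}
Under \eqref{H0}--\eqref{H2}, $\|(\Phi,\Phi_x,\Psi,\Psi_x)(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

The proof uses two propositions. Let $\lambda=(1+\sqrt5)/2$, so that $\lambda^2=\lambda+1$, and put
\[
B(\phi)=\frac{\lambda^{-1}e^{\lambda\phi}+\lambda e^{-\phi/\lambda}}{\sqrt5}-1,\qquad H(\psi)=e^\psi-1-\psi.
\]

\begin{proposition}[Global existence]\label{exist}
Under \eqref{H0}, problem \eqref{norm} has a unique global solution. It satisfies $u\ge0$, $m\in W^{2,1}_{4,\rm loc}(\R_+\times(0,\infty))$, and
\begin{equation}\label{ode}
(v+m)_t=-uv.
\end{equation}
\end{proposition}

\begin{proposition}[A priori estimate]\label{apriori}
Assume \eqref{H0}--\eqref{H2}. There are functions $\phi,\psi$ such that $\|(\phi-\Phi,\phi_x-\Phi_x,\psi-\Psi)(t)\|_\infty$ is bounded and tends to zero as $t\to\infty$, and
\begin{equation}\label{est}
\sup_{t\ge0}\ii\big(e^\psi B(\phi)+H(\psi)\big)dx+\ii\!\!\ii e^\psi\phi_x^2\,dx\,dt<\infty.
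\end{equation}
\end{proposition}

We use the local parabolic $L^4$ estimate, up to the boundary, in the following form \cite[Chapter IV, \S\S9--10]{LSU}. Suppose that $f_t-f_{xx}-vf_x=g$ on $\R_+\times(0,T)$, that $f,v,g$ are bounded, and that $f(0,\cdot)$ is bounded in $C^1$. Then $f$ is bounded in $W^{2,1}_4$ on unit squares at a fixed positive distance from $t=0$, in terms of those bounds only. In particular $f_x$ is bounded and uniformly H\"older continuous there.

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\mathcal N(x,z,t)$ be the Neumann heat kernel of $\R_+$. With $m=\int_x^\infty u$ and $v=\theta-m$, consider the system
\begin{align*}
u&=\ii\mathcal N(x,z,t)u_0\,dz+\int_0^t\mathcal N(x,0,t-\tau)j\,d\tau-\int_0^t\!\!\ii\mathcal N_z(x,z,t-\tau)\,uv\,dz\,d\tau,\\
\theta&=v_0+m_0-\int_0^tuv\,d\tau .
\end{align*}
The first equation is the weak form of the equation and boundary condition for $u$. It gives $m_t-m_{xx}=-uv$ and $m(0,t)=M(t)$, hence the regularity of $m$. The second is then equivalent to $v_t=u_x$, that is, to $v=w_x$ for $w=w_0+\int_0^tu\,d\tau$.

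The kernel $\mathcal N_z(\cdot,\cdot,t)$ defines an operator of norm $O(t^{-1/2})$ on $C_0$ and on $L^1$. The contraction principle therefore gives a unique local solution $(u,\theta)$ in $(C_0\cap L^1)\times C_0$, which continues while its norm is bounded. For fixed $v$ the first equation is linear. Approximating $v,u_0,j$ by smooth functions and using the maximum principle, we get $u\ge0$. Hence $\|u\|_{L^1}=M(t)$ and $0\le m\le M(t)$. Since $\theta_t=u(m-\theta)$, we have $|\theta|\le\max\{\|v_0+m_0\|_\infty,M(t)\}$. Thus $v$ is bounded on finite time intervals, and so is $u$ by the singular Gronwall inequality.
\end{proof}

We turn to Proposition \ref{apriori}, beginning with the properties of $B$.

\begin{lemma}\label{Blem}
We have $B(0)=B'(0)=0$ and
\begin{equation}\label{key}
B''=B'+B+1,\qquad (B+B')^2\le2\lambda BB''.
\end{equation}
Moreover $B''\ge1/C$, and
\begin{equation}\label{Belem}
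\phi^2\le CB,\quad |\phi|\le C|B'|,\quad |B'|\le C(\sqrt B+B),\quad B'^2\le CBB'',\quad B\le C\min\{1,\phi^2\}B''.
\end{equation}
\end{lemma}

\begin{proof}
Only the inequality in \eqref{key} is not immediate from the formula for $B$. By the differential equation, $(B+B')^2-2BB''=B'^2-B^2-2B$, and this has derivative $2B'^2$. Hence
\[
(B+B')^2=2BB''+2\int_0^\phi B'^2 .
\]
For $\phi\le0$ the integral is nonpositive. For $\phi\ge0$ it is at most $BB'$, and $B'\le B''/\lambda$. Finally $2+2/\lambda=2\lambda$.
\end{proof}

The reason for this choice of $B$ is the following identity, which is a special case of \eqref{ident} below. With $B=B(\Phi)$ and $U=U(x-t-x_0)$,
\begin{equation}\label{exact}
\Big(\frac{e^\Psi B}U+H(\Psi)\Big)_t-\Big(\Phi-\frac{ue^\Psi B'}U\Big)_x
=-\frac{e^\Psi}U\Big\{B''\Phi_x^2+(1-U)\big[(B+B')\Phi_x+B\big]\Big\}.
\end{equation}
Since $2\lambda<4$, the right side is nonpositive for perturbations of any size. To use this under \eqref{H1}--\eqref{H2}, we first correct the wave and then truncate the weight.

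\medskip
{\bf The corrected wave}. Let $\omega(x)=(1+x)^{-k}$ and $m_1=\int_x^\infty u_1$. Ahead of the front we add $(m_1,w_1+tu_1)$ to the wave. Behind it we add a solution of the linearized inviscid system, matched at $x=0$ and $x=t$.

\begin{lemma}\label{corr}
There are $C^1$ functions $p,q$ on $\{0\le x\le t\}$ such that
\begin{gather*}
p_t+p_x+q_x=0,\qquad q_t+p_x=0,\\
p(0,t)=A(t):=-\int_t^\infty j_1,\qquad (q-p)(t,t)=\Gamma(t):=w_1(t)+tu_1(t)-m_1(t).
\end{gather*}
Their first derivatives are $O(\omega(t))$, and $p,q\to0$ uniformly as $t\to\infty$.
\end{lemma}

\begin{proof}
Set
\[
A_*(t)=A(t)+\lambda^{-2}\Gamma(\lambda^{-2}t),\qquad f(t)=\sum_{n\ge0}\lambda^{-4n}A_*(\lambda^{-4n}t),\qquad g=A-f.
\]
By \eqref{H1}, $A_*(\infty)=0$ and $|A_*'|\le C\omega$. Thus $f(\infty)=g(\infty)=0$ and $|f'|+|g'|\le C\omega\sum_n\lambda^{-4n(2-k)}\le C\omega$. The functions
\[
p=f(t-x/\lambda)+g(t+\lambda x),\qquad q=\lambda^{-1}f(t-x/\lambda)-\lambda g(t+\lambda x)
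\]
solve the system, and $p(0,t)=A(t)$. The relation $f(t)-\lambda^{-4}f(\lambda^{-4}t)=A_*(t)$ gives
\[
(q-p)(t,t)=-\lambda^{-2}f(\lambda^{-2}t)-\lambda^2g(\lambda^2t)=\Gamma(t).
\]
The bounds follow because the arguments of $f$ and $g$ lie in $[\lambda^{-2}t,\lambda^2t]$.
\end{proof}

Define
\[
h(t)=p(t,t)-m_1(t),\qquad \zeta=x-t-x_0-h(t),\qquad b(t)=-\int_t^\infty j_2-W(t+x_0+h(t)),
\]
\[
(P,Q)=\big(b(t)(1-x)_+,\,0\big)+
\begin{cases}
(p-h,\ q-h),&x\le t,\\
(m_1,\ w_1+tu_1),&x\ge t.
\end{cases}
\]
The functions $P,Q$ are bounded and Lipschitz, and $P,Q,P_x,h\to0$ uniformly as $t\to\infty$. Put
\[
\bar m=W(\zeta)+P,\qquad \bar w=W(\zeta)+Q,\qquad \phi=m-\bar m,\qquad \psi=w-\bar w.
\]
These $\phi,\psi$ are as close to $\Phi,\Psi$ as Proposition \ref{apriori} requires. Since $W(-z)=z+W(z)$, we also have $\phi(0,t)=0$.

Until the end of the proof of Proposition \ref{apriori}, $U$ means $U(\zeta)$, and $\omega$ without an argument means $\omega(x)$. Let $\bar u=-\bar m_x=U-P_x$. Errors will be measured by
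\begin{gather*}
\sigma(t)=(1+t)^{-(k+1)/2}+|b|+|b'|,\qquad E=\omega(\max\{x,t\})+\sigma\one_{x<1},\\
S=\omega(\max\{x,t\})^2+\sigma\big(e^{-|x-t|/4}+\omega\big).
\end{gather*}
By \eqref{H2} and $k>1$, $\sigma$ is bounded and integrable, and $S\in L^1(\R_+^2)$. Moreover
\[
|h'|\le C\omega(t),\qquad |P_x|+|P_t|+|Q_x|\le CE,\qquad E^2\le CS,\qquad E+S\le C\sigma.
\]
Lemma \ref{corr} gives
\begin{equation}\label{res}
\begin{gathered}
r:=\bar u-\bar w_t=h'(\one_{x<t}-U)+b\one_{x<1},\\
|h'+Q_x+P_x+P_t|\le C\sigma\one_{x<1}\quad\text{for }x\le\max\{t,1\}.
\end{gathered}
\end{equation}

{\bf The truncated weight}. For $0<\ve\le1$ set
\begin{gather*}
y=e^\zeta,\qquad \kappa=\frac1{1+\ve\omega y},\qquad Y=\kappa y,\qquad \gamma=1-\kappa=\ve\omega Y,\\
\rho=1+Y,\qquad a=1+\omega Y,\qquad \ell=\rho U+u_1Y.
\end{gather*}
Thus $\rho$ is comparable to $\min\{1/U,1/(\ve\omega)\}$. Direct calculation gives
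\begin{equation}\label{weights}
\begin{gathered}
Y_t=-(1+h')\kappa Y,\qquad Y_x=\kappa Y+\frac{k\gamma Y}{1+x},\qquad \rho U=1-\gamma(1-U),\\
0\le\rho(1-U)-\kappa Y\le\gamma\rho,\qquad |(\rho U)_x|\le C\kappa\gamma.
\end{gathered}
\end{equation}
Here and below, constants are independent of $\ve$ unless stated otherwise. The energy density, flux and dissipation are
\[
F=\rho e^\psi B+aH,\qquad J=\ell\phi-\rho ue^\psi B',\qquad G=e^\psi(\rho B''\phi_x^2+\kappa YB),
\]
where $B=B(\phi)$ and $H=H(\psi)$. Let $\Omega_1=\{x\le\max\{t,1\}\}$, and let $\Omega_2$ be its complement.

\begin{lemma}\label{energy}
Let $\varsigma=(1+x)^{-(k+1)/2}$ and $S_\ve=(\omega^2\kappa Y+\varsigma^3\rho)\one_{\Omega_2}$. Then
\begin{equation}\label{ineq}
F_t-J_x+\frac G{20}\le C\big(\sigma+\gamma^2\min\{1,\phi^2\}\big)F+C(S+S_\ve).
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1}. The identity. By \eqref{mw},
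\[
e^\psi m_t=(e^\psi m_x)_x+\bar w_xe^\psi m_x,\qquad m_x=\phi_x-\bar u,\qquad \psi_t=r-\phi_x.
\]
Consequently $(aH)_t=a_tH+a(e^\psi-1)(r-\phi_x)$, and
\begin{align*}
(\rho e^\psi B)_t+(\rho ue^\psi B')_x=e^\psi\Big\{&-\rho B''\phi_x^2+\big[\rho\bar uB''+(\rho\bar w_x-\rho_x)B'-\rho B\big]\phi_x\\
&+(\rho_t+\rho r)B+RB'\Big\},
\end{align*}
where
\begin{equation}\label{R}
\begin{split}
R&=\bar u(\rho_x-\rho\bar w_x)-\rho\bar m_t\\
&=(\rho U)_x-\rho U(h'+Q_x)-P_x(\rho_x+\rho U)+\rho P_xQ_x-\rho P_t.
\end{split}
\end{equation}
Substitute $B''=1+B+B'$ in the square bracket and use \eqref{weights}. This gives
\begin{equation}\label{ident}
F_t-J_x=-e^\psi\big\{\rho B''\phi_x^2+\kappa Y(B+B')\phi_x+\kappa YB\big\}+I_1+I_2+I_3+I_4,
\end{equation}
with
\begin{align*}
I_1&=e^\psi\phi_x\Big\{\Big[\rho(Q_x-P_x)-\frac{k\gamma Y}{1+x}\Big]B'-\big[\rho P_x+\rho(1-U)-\kappa Y\big]B\Big\},\\
I_2&=\big[(\rho\bar u-\ell)e^\psi+(\ell-a)(e^\psi-1)\big]\phi_x,\\
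I_3&=(\rho r-h'\kappa Y)e^\psi B+a_tH+ar(e^\psi-1),\\
I_4&=Re^\psi B'-\ell_x\phi.
\end{align*}
For the uncorrected wave with $\rho=1/U$ and $a=\ell=\kappa=1$, all the $I_i$ vanish and we obtain \eqref{exact}. Since $\kappa Y\le\rho$ and $\sqrt{\lambda/2}<9/10$, \eqref{key} shows that the first term on the right of \eqref{ident} is at most $-G/10$.

{\bf Step 2}. The terms $I_1,I_2,I_3$. We use the elementary bounds
\[
e^\psi\le C(1+H),\qquad (e^\psi-1)^2\le C(1+e^\psi)H.
\]
Since $w\ge w_0\ge-C$ and $Q$ is bounded,
\begin{equation}\label{low}
e^{-\psi}\le C(1+1/y),\qquad\text{and hence}\qquad Ye^{-\psi}\le C\rho.
\end{equation}
As $h$ is bounded, $y$ is comparable to $e^{x-t}$. In particular
\begin{equation}\label{rear}
y^{1/4}\le Ce^{-|x-t|/4},\qquad \omega y^{1/4}\le C\omega(t),\qquad \gamma\le\omega Y\le C\omega(t)\qquad\text{in }\Omega_1.
\end{equation}
It follows that $(E+\gamma/(1+x))^2\le C\sigma$ everywhere. By \eqref{weights}, \eqref{Belem} and Young's inequality,
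\begin{align*}
|I_1|&\le C\rho e^\psi|\phi_x|\Big\{\Big(E+\frac\gamma{1+x}\Big)(|B'|+B)+\gamma B\Big\}\\
&\le\frac G{60}+C\big(\sigma+\gamma^2\min\{1,\phi^2\}\big)F.
\end{align*}

Next, $|\rho\bar u-\ell|=|\rho P_x+u_1Y|\le CE$. This follows from \eqref{rear} in $\Omega_1$ and from $P_x=-u_1$ in $\Omega_2$. Also $|\ell-a|\le C\omega Y$ and $\omega^2Y\le C\sigma a$. Therefore, by \eqref{low},
\[
|I_2|\le\frac G{60}+CE^2e^\psi+C\frac{\omega^2Y^2}\rho(1+e^{-\psi})H\le\frac G{60}+C\sigma F+CS.
\]

By \eqref{res} and $aU\le U+\omega$, we have $|r|\le C\sigma$ and $a|r|\le CS$. Since $a_t\le|h'|a$, we get $I_3\le C\sigma F+CS$.

{\bf Step 3}. The term $I_4$. In $\Omega_1$ we have $|\rho-1|+|\rho_x|+|\rho U-1|\le Cy$. Hence \eqref{R}, \eqref{res} and \eqref{rear} give
\[
|R|\le C(\omega y+\sigma y+E^2+\sigma\one_{x<1})\le CS,\qquad |\ell_x|\le C\omega y\le CSy^{1/2}.
\]
In this region $y\le Ce^\psi$ by \eqref{low}. Also $e^\psi|B'|+e^{\psi/2}|\phi|\le C(1+F)$. Thus $|I_4|\le CS+C\sigma F$ in $\Omega_1$.

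In $\Omega_2$ we have $P_x=-u_1$, $P_t=0$, $|Q_x|\le C\omega$ and $\omega^2\le\varsigma^2=\omega/(1+x)$. By \eqref{H1}, \eqref{weights} and \eqref{R},
\[
|R|+|\ell_x|\le C\big(\omega\kappa Y+\omega(t)\rho U+\varsigma^2\rho\big)\le C\sigma\rho.
\]
Here $e^{-\psi}\le C$, so that $|I_4|\le C(|R|+|\ell_x|)e^\psi(\sqrt B+B)$. Apply Young's inequality to the three terms containing $\sqrt B$, using $\varsigma\le\sigma$. This gives
\[
|I_4|\le\frac G{60}+C\sigma F+Ce^\psi\big(\omega^2\kappa Y+\omega(t)\rho U^2+\varsigma^3\rho\big).
\]
The last bracket is at most $C\sigma a$, because $\rho U\le1$ and $\varsigma^2\rho\le\omega\rho\le a$. It is also at most $C(S+S_\ve)$. Since $e^\psi\le C(1+H)$, we obtain $|I_4|\le G/60+C\sigma F+C(S+S_\ve)$ in $\Omega_2$. Adding the estimates proves \eqref{ineq}.
\end{proof}

The truncation has produced the superlinear term in \eqref{ineq}. We control it by choosing $\ve$ small, so no condition on the size of the data is needed.

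\begin{proof}[Proof of Proposition \ref{apriori}]
Let $\E(t)=\ii F\,dx$ and $\Lambda_\ve=\E(0)+\iint_{\R_+^2}(S+S_\ve)$.

{\bf Step 1}. We claim that $\Lambda_\ve<\infty$ and $\ve\Lambda_\ve\to0$ as $\ve\to0$. At $t=0$ the functions
\[
\phi=\int_x^\infty u_2-W(\zeta)-b(0)(1-x)_+,\qquad \psi=w_2-W(\zeta)
\]
are bounded, so $F\le C(\rho\phi^2+a\psi^2)$. We have $\ve\rho\le2/\omega$ and $\ve a\le2$, and both tend to zero pointwise. By \eqref{H2} and dominated convergence, $\ve\E(0)\to0$. The same argument applies to $\ve\varsigma^3\rho$, since $\varsigma^3/\omega=(1+x)^{-(k+3)/2}$ is integrable over $\Omega_2$. Finally $\ve\omega^2\kappa Y=\omega\kappa\gamma$, and
\[
\ii\kappa\gamma\,dt\le C\ii\frac{\ve\omega e^{x-t}}{(1+\ve\omega e^{x-t})^2}\,dt\le C\min\{1,\ve e^x\}.
\]
As $\omega\in L^1$, the claim follows.

{\bf Step 2}. We justify integration over $\R_+$. In this step $\ve$ and $T$ are fixed, and constants may depend on them. We have $J(0,t)=0$. For $t\le T$ the functions $\ell,\phi,\psi$ are bounded, and $\phi\to0$ uniformly as $x\to\infty$. Also $\rho\le C(1+x)^k$ and $-\phi\le\bar m\le C(1+x)^{1-k}$. Hence
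\[
J\le o(1)+C(1+x)u\qquad\text{as }x\to\infty.
\]
Since $u\in L^1(\R_+\times(0,T))$, there are $x_n\to\infty$ with $(1+x_n)\int_0^Tu(x_n,t)\,dt\to0$. Integrate \eqref{ineq} over $(0,x_n)\times(0,t)$. The coefficient of $F$ is bounded, so Gronwall's inequality shows that $\E$ is bounded on $[0,T]$. We may therefore integrate \eqref{ineq} over $\R_+\times(0,t)$ and discard the flux.

{\bf Step 3}. We claim that
\begin{equation}\label{point}
\gamma^2\min\{1,\phi^2\}\le C\sigma(t)\big(1+\ve\E(t)\big).
\end{equation}
In $\Omega_1$ this follows from \eqref{rear}. Let $(x,t)\in\Omega_2$. On $[x-1,x+1]$ we have $e^\psi\ge1/C$, and $\rho,U$ are comparable to their values at $x$. Since $u\ge0$, we also have $\phi_x\le\bar u\le C(U+\omega(t))$ there. Comparing $\phi(x)$ with its averages over $[x-1,x]$ and $[x,x+1]$, and using $\phi^2\le CB$, we find
\[
\phi^2\le C\big(\E/\rho+U^2+\omega(t)^2\big).
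\]
Both $\gamma^2/\rho$ and $\gamma U$ are at most $\ve\omega\le\ve\omega(t)$. This proves \eqref{point}.

We conclude that
\[
\E(t)+\frac1{20}\int_0^t\!\!\ii G\le C\Lambda_\ve+C\int_0^t\sigma(1+\ve\E)\E\,d\tau.
\]
Let $Z(t)$ be $\ve$ times the right side. Then $Z'\le C\sigma Z(1+Z)$, so
\[
\frac{Z}{1+Z}\le C\ve\Lambda_\ve\exp\Big(C\ii\sigma\,dt\Big).
\]
By Step 1 we can fix $\ve$ so that the right side is at most $1/2$. Then $Z\le1$ for all time. Since $\rho,a\ge1$ and $B''\ge1/C$, this proves \eqref{est}.
\end{proof}

It remains to pass from \eqref{est} to pointwise bounds. We use two one-sided gradient bounds. The second comes from integrating \eqref{ode} at fixed $x$, in the spirit of the representation formula of Kazhikhov and Shelukhin \cite{KaS} for viscous gases.

\begin{proof}[Proof of Theorem \ref{reform}]
From now on $U$ and $W$ are evaluated at $x-t-x_0$, so that $u=U-\Phi_x$ and $v=\Psi_x-U$. By \eqref{est}, for each $\beta>0$ there is $L_\beta$ such that
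\begin{equation}\label{good}
\text{for all $t$, each interval of length $L_\beta$ contains a point where }|\phi|+|\psi|\le\beta.
\end{equation}
Put $L=L_1$. At the points given by \eqref{good} with $\beta=1$, we have $|\Phi|+|\Psi|\le C$.

{\bf Step 1}. Uniform bounds. We have $\Phi_x\le1$, and $\Phi(0,t)$ is bounded. Comparing with such points to the right and to the left of $x$, or with the boundary, gives $|\Phi|\le C$.

By \eqref{ode}, $(v+\Phi)_t+u(v+\Phi)=u\Phi-U$. Since $u=w_t$, at fixed $x$ we have
\begin{equation}\label{rep}
\begin{gathered}
(v+\Phi)(t)=e^{w_0-w(t)}(v+\Phi)(0)+\int_0^te^{w(\tau)-w(t)}u\Phi\,d\tau-K,\\
K:=\int_0^te^{w(\tau)-w(t)}U\,d\tau\ge0.
\end{gathered}
\end{equation}
The kernel $e^{w(\tau)-w(t)}u(\tau)$ is nonnegative, with integral at most $1$. Hence $|v+K|\le C$, and in particular $\Psi_x\le C$. By \eqref{good}, $\Psi\ge-C$ everywhere and $\Psi\le C$ for $x\ge L$. Thus
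\begin{equation}\label{K}
K\le C\int_0^te^{\Psi(\tau)}e^{W(\tau)-W(t)}U(\tau)\,d\tau,
\end{equation}
where only the time argument is shown. For $x\le L$ we have $e^{W(\tau)-W(t)}\le Ce^{\tau-t}$, and $\int_0^Le^\Psi dx\le C$ by \eqref{est}. Therefore $\int_0^L|v|\,dx\le C$, and $\Psi$ is bounded on $[0,L]$ as well. Since $W_t=U$, \eqref{K} now gives $K\le C$. We have shown that $|\Phi|+|\Psi|+|v|\le C$.

{\bf Step 2}. Decay of $\Phi$. By \eqref{mw},
\begin{equation}\label{Phi}
\Phi_t-\Phi_{xx}-v\Phi_x=-U\Psi_x,
\end{equation}
and $\Phi(0,\cdot)$ is bounded in $C^1$. The local parabolic estimate shows that $\Phi_x$ is uniformly continuous on $\R_+\times[1,\infty)$. By \eqref{est} and Step 1, $\phi_x\in L^2(\R_+^2)$, while $\|\phi_x-\Phi_x\|_\infty\to0$. Hence $\|\Phi_x\|_\infty\to0$. Then \eqref{good} gives $\limsup_{t\to\infty}\|\Phi\|_\infty\le\beta$ for every $\beta>0$.

{\bf Step 3}. Decay of $\Psi$. By \eqref{ode}, the function $\vartheta=\Psi_x+\Phi$ satisfies
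\begin{equation}\label{vt}
\vartheta_t+u\vartheta=u\Phi-U\Phi_x.
\end{equation}
Integrate from a time $T$ and use $K\le C$. This gives
\[
|\vartheta(x,t)|\le e^{w(x,T)-w(x,t)}|\vartheta(x,T)|+C\sup_{\tau\ge T}\|(\Phi,\Phi_x)(\tau)\|_\infty .
\]
The first term tends to zero uniformly as $t\to\infty$. Indeed $\vartheta(\cdot,T)\in C_0$, the exponential is at most $1$, and $w\ge W-C\to\infty$ locally uniformly. Letting $T\to\infty$ gives $\|\Psi_x\|_\infty\to0$. Finally \eqref{good} gives $\|\Psi\|_\infty\to0$.
\end{proof}

\subsection{Proof of main results}
In the rescaled variables $u-U=-\Phi_x$ and $c/\C=e^{-D\Psi/\xi}$. Hence Theorem \ref{main} follows from Proposition \ref{exist} and Theorem \ref{reform}.

\begin{proof}[Proof of Theorem \ref{counter}]
We work with \eqref{norm}, where now $j\equiv1$ and $w_0\equiv0$. Choose $0\le\varrho\in C_c^\infty(0,1)$ with integral $1$, and set
\[
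u_0(x)=\sum_{n\ge1}4^{-n}\varrho\big(2^{-n}(x-4^n)\big).
\]
This function has the stated decay and moments. Suppose that a shift $X(t)$ as in the theorem exists. For large $t$ we have $u\ge1/4$ on $[0,X(t)]$, so $X(t)\le4M(t)\le5t$. The convergence of $c$ then gives $\sup_{x\ge6t}w(x,t)\to0$.

Let $l=2^n$ with $n$ large, and let $T=l^2/12$. Since $w$ is nondecreasing in time, there are $\epsilon_n\to0$ such that
\[
0\le w\le e^w-1\le\epsilon_n\qquad\text{on }[l^2/2,\infty)\times[0,T].
\]
Put $N(x)=\max_{t\le T}m(x,t)$, which is nonincreasing. By \eqref{ode}, $(e^w(v+m))_t=(e^w)_tm$. On the region above we thus have
\begin{equation}\label{mm}
m=m_0-(e^w-1)_x+\mathcal G,\qquad \mathcal G=\int_0^t(e^w)_\tau m\,d\tau-(e^w-1)m,\qquad |\mathcal G|\le\epsilon_nN.
\end{equation}
Average over $[x,x+l]$, using that $m$ is nonincreasing in $x$ and that $m_0\le C/l$ for $x\ge l^2/2$. We get
\[
N(x+l)\le C/l+\tfrac12N(x)\qquad(x\ge l^2/2).
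\]
Iterating $l/2-1$ times from the bound $N\le M(T)\le Cl^2$ gives $N(l^2-l)\le C/l$.

Take a smooth $0\le\varphi\le1$ supported in $[l^2-l,l^2+2l]$ and equal to $1$ on $[l^2,l^2+l]$, with $|\varphi'|\le C/l$ and $|\varphi''|\le C/l^2$. For $t\le T$, \eqref{mm} yields
\[
\int\varphi u=\int\varphi'm=\int\varphi u_0+\int\varphi''(e^w-1)+\int\varphi'\mathcal G\ge\frac{1-C\epsilon_n}l.
\]
Integrating in time, we obtain
\[
3l\epsilon_n\ge\int\varphi w(x,T)\,dx\ge\frac{(1-C\epsilon_n)\,l}{12},
\]
which is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Rescale and translate so that $x_0=0$. With $\Psi_x=\vartheta-\Phi$, $u=U-\Phi_x$ and $v=\Psi_x-U$, equations \eqref{Phi} and \eqref{vt} form a closed system for $(\Phi,\vartheta)$. As in Proposition \ref{exist}, Duhamel's formula gives a unique local solution in $C_0^1\times C_0$, with $u\ge0$. Formula \eqref{rep} and the maximum principle for \eqref{Phi} give
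\[
\|v(t)\|_\infty\le C+t+2\sup_{\tau\le t}\|\Phi(\tau)\|_\infty,\qquad \|\Phi(t)\|_\infty\le C+\int_0^t(1+\|v\|_\infty)\,d\tau.
\]
Hence $\Phi$ and $v$ are bounded on finite time intervals. So is $\Phi_x$, by Duhamel's formula, and the solution is global.

Now take $P=Q=h=b=u_1=0$, so that $(\phi,\psi)=(\Phi,\Psi)$. Replace $1+x$ by $1+x_+$ in the weights, and take $E=0$ and $S=\sigma e^{-|x-t|/4}$. Then $r=0$, $\rho\bar u=\ell$ and $R=\ell_x=(\rho U)_x$. For $x<0$ the term $k\gamma Y/(1+x)$ in $Y_x$ is absent. The bounds \eqref{low} and \eqref{rear} remain valid on $\R$, so the proof of Lemma \ref{energy} applies.

In the proof of Proposition \ref{apriori}, the condition $J(0,t)=0$ is replaced by $J\to0$ as $x\to-\infty$. This holds uniformly on finite time intervals, because $\Phi\in C([0,T];C_0)$ and $\rho,\ell,u,\Psi$ are bounded on $(-\infty,0]\times[0,T]$. At $+\infty$ we still have $m\ge0$ and $u\in L^1(\R_+\times(0,T))$. Thus \eqref{est} holds on $\R$. The proof of Theorem \ref{reform} then applies, and its boundary argument is not needed, since \eqref{good} supplies points on both sides of every $x$.
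\end{proof}

\end{document}
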